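\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\sch}{sc}

\begin{document}
\title{Prevalent slow oscillation and global manifolds of rapid oscillation\\ for equations with state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\dot x(t)=f(x(t),x(t-r(x(t))))$ with monotone negative feedback and increasing delayed argument. We show that the initial data of eventually slowly oscillating solutions are open, dense and prevalent. This establishes the Kaplan--Yorke conjecture on slow oscillation for such state-dependent delays. When all solutions are bounded and have uniformly increasing delayed argument, we also show that the smooth data whose solutions keep at least $2k$ sign changes per delay interval form an entire Lipschitz graph of codimension $2k$, for every $k$. The results are applied to affine and concave delays of any slope, and to Wright's equation.
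\end{abstract}

\section{Introduction and Main Results}

This paper concerns the {\it typical} long-time behavior of the scalar equation
\begin{equation}\label{eq}
\dot x(t)=f\big(x(t),\,x(t-r(x(t)))\big),
\end{equation}
in which the feedback is monotone and negative and the delay depends on the present state. A solution is {\it eventually slowly oscillating} if, from some time on, any two of its zeros are more than $r(0)$ apart. We determine the size and the shape of the set of the remaining solutions. Size is understood both topologically and in the sense of prevalence \cite{HSY}, which replaces ``Lebesgue almost every'' in a Banach space (see Section \ref{sec2}).

For constant delay, Kaplan and Yorke \cite{KY} conjectured in 1975 that the eventually slowly oscillating solutions fill an open and dense set. Walther \cite{W81} obtained a partial result. Mallet-Paret and Walther \cite{MW} proved the conjecture for $\dot x=-\mu x+g(x(t-1))$ with $g'<0$, in an unpublished preprint that confines the exceptional data to a graph of codimension two. Recently Feng \cite{F25} gave a proof for the same equation, based on semiflows that are monotone with respect to a cone of rank two.

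For state-dependent delay, the slowly oscillating solutions themselves are well understood. Mallet-Paret and Nussbaum \cite{MN92,MN11} constructed periodic ones and found their limiting shape. Krisztin and Arino \cite{KA} proved that the slowly oscillating solutions have an attractor which is a point or a disk. There are also a Poincar\'e--Bendixson theorem, due to Kennedy \cite{K19}, and discrete Lyapunov functionals and Morse decompositions (see \cite{BG,BGR}). These results do not say how many solutions become slowly oscillating. Simulations do not settle the matter either, because rapid transients can last for exponentially long times \cite{PGMP}. To our knowledge, the Kaplan--Yorke conjecture has remained open for \eqref{eq} with nonconstant $r$.

We work under the following standing assumption, in which $I$ is an open interval containing $0$ and $h>0$.

\begin{description}
\item[(H)] $f\in C^1(I\times I)$, $f(0,0)=0$ and $\partial_2f<0$. Moreover, $r\in C^1(I)$ and $0<r\le h$.
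\end{description}

\noindent Let $X$ be the Banach space of Lipschitz functions on $[-h,0]$. Initial data are elements of $X$ with values in $I$. The {\it delayed argument} of a solution $x$ is $\eta_x(t)=t-r(x(t))$. We call $x$ {\it regular} if it exists for all $t\ge0$, stays in a compact subset of $I$, and satisfies
$$\inf_{t\ge0}\dot\eta_x(t)>0 .$$
The last condition says that signals are received in the order in which they were sent. It is customary in this theory (see \cite{MN92,KA}), and it is automatic for constant delay.

\vspace{2ex}
\noindent\textbf{Theorem A (Prevalent Slow Oscillation Theorem).}
{\it The initial data whose solutions are regular but not eventually slowly oscillating lie in the graph of a Lipschitz map over a closed subspace of codimension two in $X$. If $U\subset X$ is an open set of data with regular solutions, then the data of eventually slowly oscillating solutions are open, dense and prevalent in $U$.}
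\vspace{2ex}

Theorem A needs no hyperbolicity, no smallness of $r'$ beyond regularity, and no condition on $\partial_1f$. In particular, \eqref{eq} may have other equilibria.

The exceptional solutions can be described at every frequency. Let $m\ge2$ be even. We call a regular solution $x$ {\it $m$-rapid} if it has at least $m$ sign changes in $[\eta_x(t),t]$ for every $t\ge0$. By convention, a solution that vanishes for all $t\ge0$ is $m$-rapid too. The exceptional solutions in Theorem A are exactly the $2$-rapid ones (Lemma \ref{rapid}). Write $\PP_m$ for the space of polynomials of degree less than $m$.

\vspace{2ex}
\noindent\textbf{Theorem B (Global Manifold Theorem).}
{\it Assume that $I=\R$ and that every solution is regular. Let $m\ge2$ be even. Then for each $\varphi\in C^{m-1}[-h,0]$ there is exactly one $p_m(\varphi)\in\PP_m$ such that the solution with initial datum $\varphi+p_m(\varphi)$ is $m$-rapid. The map $p_m:C^{m-1}[-h,0]\to\PP_m$ is Lipschitz, with a constant that depends only on $m$ and $h$.}
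\vspace{2ex}

Thus the $m$-rapid data form a Lipschitz graph over an entire complement of $\PP_m$ in $C^{m-1}[-h,0]$. The case $m=2$ shows that the codimension in Theorem A cannot be improved. For $m\ge4$, Theorem B appears to be new even for constant delay.

The theory of systems with invariant cones of rank $k$ (see \cite{S09,FWW,WYZ,F25}) does not apply directly to \eqref{eq}. The interval on which sign changes must be counted depends on the solution, so the cone varies from point to point. Besides, the semiflow is in general not differentiable on $X$.

Both theorems rest on the {\it Crossing Lemma} of Section \ref{sec3}, which says that two different $m$-rapid solutions cross each other at least $m$ times. Its proof has two parts. First, a difference with fewer sign changes, as long as it is small, grows exponentially relative to both solutions. The triangle inequality therefore keeps it away from zero. Second, a winding number computation on a minimal set shows that such a difference cannot stay away from zero. The Crossing Lemma makes $\PP_m$ a probe, each translate of which contains at most one $m$-rapid datum. The main theorems are deduced from this in Section \ref{sec4}.

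In Section \ref{sec5} we treat a class of equations that contains all affine and concave delays. There the conjecture is proved on the whole phase space, with no regularity assumption on the solutions. One example is the equation $\dot x=-\mu x-kx(t-1-x(t))$ of \cite{MN11}, for all $\mu,k>0$. We make no claim about solutions whose delayed argument keeps turning back.

\section{Notations and Preliminary Results}\label{sec2}

Throughout, $m\ge2$ is an even integer and $\|u\|_t=\max_{[t-h,t]}|u|$. Points $s_0<\dots<s_n$ are {\it alternating} for $u$ if the values $u(s_i)$ are nonzero and alternate in sign. The number $\sch(u;L)$ of sign changes of $u$ in an interval $L$ is the supremum of such $n$ over points of $L$; it is $0$ if $u=0$ on $L$.

Since $r>0$, on short time intervals \eqref{eq} is an ordinary differential equation with Lipschitz right-hand side. Hence each datum $\varphi$ has a unique maximal solution $x^\varphi$. If $\varphi_n\to\varphi$ uniformly, then $x^{\varphi_n}\to x^\varphi$ uniformly on compact intervals of existence. This follows from Gronwall's inequality, used with the Lipschitz constant of $x^\varphi$. By \eqref{eq}, the derivatives converge as well for $t\ge0$.

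\begin{defn}
Let $A\ge1$. An {\it $A$-equation} on a closed interval $J$ is a linear equation
\begin{equation}\label{lin}
\dot u(t)=a(t)u(t)-b(t)u(\eta(t))\qquad\text{for a.e. }t\in J,
\end{equation}
where $a,b$ are measurable, $\eta$ is Lipschitz, and
$$|a|\le A,\qquad A^{-1}\le b\le A,\qquad A^{-1}\le\dot\eta\le A,\qquad A^{-1}\le t-\eta(t)\le h.$$
Solutions are continuous on $J+[-h,0]$ and locally Lipschitz on $J$. For $t\in J$ we put
$$Z(u,t)=\sch(u;[\eta(t),t]),\qquad V(u,t)=\lfloor Z(u,t)/2\rfloor\in\{0,1,\dots,\infty\}.$$
When $\eta=\eta_x$ we write $Z_x$ and $V_x$.
\end{defn}

Note that $Z<m$ if and only if $V<m/2$. Both functions are lower semicontinuous under uniform convergence of $u$ and $\eta$, because alternating points can be taken in the open interval $(\eta(t),t)$. Gronwall's inequality gives
\begin{equation}\label{growth}
\|u\|_{t+s}\le e^{2As}\|u\|_t\qquad(s\ge0).
\end{equation}
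We call $u$ {\it trivial} if it vanishes on $[\eta(t),t]$ for some $t\in J$. It then does so for all $t\in J$: forward by uniqueness, and backward because $b>0$.

Extend $a$ by zero outside $J$ and put $v=u\exp(-\int a)$. Then $v$ has the same signs as $u$, and $\dot v=-\beta\,v\circ\eta$ with $B^{-1}\le\beta\le B:=Ae^{Ah}$. So for $s<s'$ in $J$ there are $\sigma\in(s,s')$ and $\kappa\in[B^{-1},B]$ with
\begin{equation}\label{mv}
v(s')-v(s)=-\kappa\,(s'-s)\,v(\eta(\sigma)).
\end{equation}
A zero $t$ of $u$ is {\it double} if also $u(\eta(t))=0$. Near a zero in the interior of $J$ that is not double, $v$ is strictly monotone. Such a zero is therefore isolated, and $u$ changes sign there.

The next two lemmas are forms of known properties of the discrete Lyapunov functional (see \cite{M88,MS,KA,BG}). We prove the versions that we use.

\begin{lem}\label{mono}
Let $u$ solve an $A$-equation on $J$.\par
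{\rm(i)} $V(u,t)$ is nonincreasing in $t$.\par
{\rm(ii)} If $u$ is nontrivial, $[t-2h,t]\subset J$, $t$ is a double zero and $Z(u,t)<\infty$, then $V(u,t)<V(u,t-2h)$.
\end{lem}

\begin{proof}
(i) It suffices to show that $Z(u,t)\ge m$ implies $Z(u,t_0)\ge m$ when $\eta(t)\le t_0<t$. Take alternating points $s_0<\dots<s_m$ in $[\eta(t),t]$, with signs $\epsilon_i$. If $v(t_0)$ has the sign of $v$ at the first $s_i$ that exceeds $t_0$, replace that point by $t_0$. If now $s_m\le t_0$, we are done. Otherwise let $s_j$ be the first point that exceeds $t_0$, so that $\epsilon_jv(t_0)\le0$. Apply \eqref{mv} to $[t_0,s_j],[s_j,s_{j+1}],\dots,[s_{m-1},s_m]$. This gives increasing points of $(\eta(t_0),\eta(t))$ with signs $-\epsilon_j,\dots,-\epsilon_m$. Since $\epsilon_m=\epsilon_0$, these points followed by $s_0,\dots,s_{j-1}$ are $m+1$ alternating points in $[\eta(t_0),t_0]$.

(ii) Let $n=Z(u,t)$, $t_1=\eta(t)$ and $t_2=\eta(t_1)$. There are $n+1$ alternating points in $(t_1,t)$, and $v(t_1)=v(t)=0$. By \eqref{mv} there are alternating points $s_0<\dots<s_{n+1}$ in $(t_2,t_1)$. Thus $Z(u,t_1)\ge n+1$, and for odd $n$ the claim follows from (i).

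Let $n$ be even, and let $\epsilon$ be the sign of $v(s_0)$. Applying \eqref{mv} to $[s_0,s_1],\dots,[s_n,s_{n+1}]$ and $[s_{n+1},t_1]$, we get $n+2$ alternating points in $(\eta(t_2),t_2)$. The first has sign $\epsilon$ and the last has sign $-\epsilon$. If $\epsilon v(t_2)>0$, add $t_2$ at the end. If not, \eqref{mv} on $[t_2,s_0]$ gives a point of sign $-\epsilon$ to add at the beginning. Hence $Z(u,t_2)\ge n+2$, and (i) applies again.
\end{proof}

In particular, a nontrivial solution on $[t_0,\infty)$ with $Z(u,t_0)<\infty$ has no double zeros for large $t$. Put $T_1=3mh$.

\begin{lem}\label{robust}
Let $u$ be a nontrivial solution of an $A$-equation on $J=[t_0,t_0+T_1]$ with $Z(u,t_0)<m$. Let $w_n$ solve $A_n$-equations on $J$ with delayed arguments $\eta_n$, where the $A_n$ are arbitrary. If $w_n\to u$ and $\eta_n\to\eta$ uniformly on $J$, then $Z(w_n,t_0+T_1)<m$ for large $n$.
\end{lem}

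\begin{proof}
Since $V(u,\cdot)$ drops fewer than $m/2$ times, it is constant on some $[c,c+6h]\subset J$. By Lemma \ref{mono}(ii), $u$ has no double zero in $[c+2h,c+6h]$. Choose $t\in[c+4h,c+5h]$ with $u(t)u(\eta(t))\ne0$. Then $u$ has exactly $Z(u,t)$ zeros in $[\eta(t),t]$. Each has a neighborhood on which $w_n\circ\eta_n$ has a fixed sign for all large $n$, so that $w_n$ has at most one zero there. For large $n$, $w_n$ has no other zero in $[\eta_n(t),t]$. Hence $Z(w_n,t)\le Z(u,t)<m$, and we conclude by Lemma \ref{mono}(i).
\end{proof}

\begin{lem}\label{count}
Let $w$ be a nontrivial solution of an $A$-equation on $[t_0,\infty)$. Let $u$ be continuous, with $\sch(u;[\eta(t),t])\ge m$ for all $t\ge t_0$. Suppose that for each $\tau\ge t_0$ there is a constant $C$ such that
$$\sch(w;[\tau,T])\ge\sch(u;[\tau,T])-C\qquad\text{for arbitrarily large }T.$$
Then $Z(w,t)\ge m$ for all $t\ge t_0$.
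\end{lem}

\begin{proof}
Otherwise, for large times $Z(w,t)<m$ and the zeros of $w$ are isolated. So we can choose a large $\tau_0$ such that $w$ vanishes at none of the points $\tau_k=\eta^{-k}(\tau_0)$, $k\ge0$. For $T\in[\tau_k,\tau_{k+1}]$ we then have $\sch(w;[\tau_0,T])\le(m-1)(k+1)$ and $\sch(u;[\tau_0,T])\ge mk$. This contradicts the hypothesis when $k$ is large.
\end{proof}

We return to the nonlinear equation.

\begin{lem}\label{linear}
Let $x,\tilde x$ be regular solutions and $y=x-\tilde x$. There is $A$ such that:\par
{\rm(i)} $y$ solves an $A$-equation with $\eta=\eta_x$ at every $t\ge0$. In particular, so does $x$.\par
{\rm(ii)} $\dot x$ solves an $A$-equation on $[h,\infty)$ with $\eta=\eta_x$.\par
{\rm(iii)} The coefficients $a,b$ in {\rm(i)} and $a_0,b_0$ in {\rm(ii)} satisfy
$$|a(t)-a_0(t)|+|b(t)-b_0(t)|\le\omega\Big(\max_{[t-2h,t]}|y|\Big)\qquad(t\ge2h),$$
where $\omega$ is nondecreasing and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.
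\end{lem}

\begin{proof}
Write $\eta=\eta_x$ and $\tilde\eta=\eta_{\tilde x}$. Both solutions are Lipschitz on $[-h,\infty)$, and by \eqref{eq} their derivatives are Lipschitz on $[0,\infty)$. Let $f_i(t)$ be the mean of $\partial_if$ over the segment from $(\tilde x(t),\tilde x(\tilde\eta))$ to $(x(t),x(\eta))$. Let $r_1(t)$ be the mean of $r'$ between $\tilde x(t)$ and $x(t)$. Let $\ell(t)$ be the difference quotient of $\tilde x$ between $\tilde\eta(t)$ and $\eta(t)$. If these times coincide, take $\ell(t)=\dot{\tilde x}(\eta(t))$ for $t\ge h$ and $\ell(t)=0$ for $t<h$. Then
$$x(\eta)-\tilde x(\tilde\eta)=y(\eta)+\ell\,(\eta-\tilde\eta)=y(\eta)-\ell r_1y .$$
So (i) holds with $a=f_1-f_2\ell r_1$ and $b=-f_2$. The statement about $x$ is the case $\tilde x=0$. Differentiating \eqref{eq} gives (ii), with $a_0=\partial_1f-\partial_2f\,\dot x(\eta)\,r'(x)$ and $b_0=-\partial_2f$. Finally, for $t\ge2h$,
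$$|\ell-\dot x(\eta)|\le|\ell-\dot{\tilde x}(\eta)|+|\dot y(\eta)|\le C\max_{[t-2h,t]}|y| .$$
Now (iii) follows from the uniform continuity of $Df$ and $r'$ on compact sets.
\end{proof}

A regular solution is trivial in the above sense exactly when it vanishes for all $t\ge0$.

\begin{lem}\label{rapid}
Let $x$ be a regular solution.\par
{\rm(i)} $x$ is eventually slowly oscillating if and only if it is not $2$-rapid.\par
{\rm(ii)} If $x$ is nontrivial and $m$-rapid, then $Z_x(\dot x,t)\ge m$ and $\|x\|_t\le h\|\dot x\|_t$ for all $t\ge h$.
\end{lem}

\begin{proof}
(i) A trivial solution is $2$-rapid and is not eventually slowly oscillating, so let $x$ be nontrivial. If $Z_x(x,t)\ge2$, there are zeros $t_1,t_2$ with $\eta_x(t)<t_1<t_2<t$. For $t\ge h$ this gives $t_2-r(0)=\eta_x(t_2)<t_1$. So a $2$-rapid solution is not eventually slowly oscillating. If $x$ is not $2$-rapid, then for large times $Z_x(x,t)<2$ and no zero is double. For two late zeros $t_1<t_2$, the equality $t_2-t_1=r(0)$ would make $t_2$ double. The inequality $t_2-t_1<r(0)$ would give $Z_x(x,t)\ge2$ for $t$ slightly larger than $t_2$.

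(ii) By the mean value theorem, $\sch(\dot x;L)\ge\sch(x;L)-1$ for every interval $L\subset[0,\infty)$. So Lemma \ref{count} applies. The inequality holds because $x$ has a zero in $[t-h,t]$.
\end{proof}

Finally, we recall prevalence from \cite{HSY}. A Borel set $E\subset X$ is {\it shy} if some compactly supported Borel probability measure on $X$ gives measure zero to every translate of $E$. Subsets of such sets are also called shy. Shy sets have empty interior, and a countable union of shy sets is shy. A set is {\it prevalent in $U$} if its complement in $U$ is shy.

\section{The Crossing Lemma}\label{sec3}

The whole of this section is devoted to the following statement.

\begin{lem}[\textbf{Crossing Lemma}]\label{cross}
Let $x$ and $\tilde x$ be regular $m$-rapid solutions. Then either $x-\tilde x$ has at least $m$ sign changes in $[-h,0]$, or it vanishes identically on $[\eta_x(0),0]$.
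\end{lem}

\begin{rmk}
For a linear equation with constant delay, the lemma reflects the fact that the $m$-rapid solutions form a linear subspace (see \cite{MS}). In the nonlinear case $x$, $\tilde x$ and $x-\tilde x$ solve three different linear equations, so their sign changes cannot be compared directly.
\end{rmk}

We first need three estimates that are uniform over all $A$-equations. Their constants depend only on $A$, $h$ and $m$. The first says that a solution with few sign changes cannot decay fast. Estimates of this kind go back to Mallet-Paret \cite{M88} and Cao \cite{C90}. Put $T_2=(2m+2)h$.

\begin{lem}\label{decay}
There is $C_0\ge1$ such that, if $u$ solves an $A$-equation on $[t-T_2,t+s]$ with $s\ge0$ and $Z(u,t-T_2)<m$, then
\begin{equation}\label{low}
\|u\|_t\le C_0^{\,1+s/h}\,\|u\|_{t+s}.
\end{equation}
\end{lem}

\begin{proof}
By iteration and Lemma \ref{mono}(i), it suffices to prove $\|u\|_{t-h}\le C_0\|u\|_t$. As the time window is bounded, we may replace $u$ by $v$. Let $\varepsilon=\|v\|_t$ and $M=\|v\|_{t-h}$.

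We claim that for each $\delta>0$ there is $K(\delta)$ such that every interval $L\subset[t-T_2,t]$ of length $\delta$ contains a point where $|v|\le K(\delta)\varepsilon$. We prove this for all $\delta$ and all $L\subset[t-h-j/A,\,t]$, with a constant $K_j(\delta)$, by induction on $j$. Only boundedly many steps are needed. If $L$ meets $[t-h,t]$, there is nothing to prove; this covers $j=0$. Otherwise $L=\eta(L')$, where $L'\subset[t-T_2,t]$ has length at least $\delta/A$ and is covered by step $j-1$. In the first and in the last third of $L'$, pick points where $|v|\le K_{j-1}(\delta/3A)\varepsilon$. Then \eqref{mv} gives a point of $L$ where $|v|\le6AB\delta^{-1}K_{j-1}(\delta/3A)\varepsilon$. This proves the claim.

Fix $\delta$ with $2\delta(A+\dots+A^m)\le1/A$, and let $K=K(\delta)$. Suppose that $M>2K(2B)^m\varepsilon$. For $n=0,\dots,m$ we construct $n+1$ alternating points in $[t-(2n+2)h,\,t-h]$, at which $|v|\ge M_n:=M(2B)^{-n}$, and which span a length at most $l_n:=2\delta(A+\dots+A^n)$. For $n=0$ take a point where $|v|=M$.

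Given the points for some $n<m$, add on each side a point within distance $\delta$ at which $|v|\le K\varepsilon<M_n/2$. The $n+2$ consecutive increments of $v$ alternate in sign and have modulus at least $M_n/2$. They are taken over intervals of length at most $1$. By \eqref{mv} we get $n+2$ alternating points at which $|v|\ge M_{n+1}$. They span a length at most $A(l_n+2\delta)=l_{n+1}$, and they lie in the required interval because $\delta\le1/A\le h$.

For $n=m$, let $s'$ be the last of the points. Since $l_m\le1/A$, we have $Z(u,s')\ge m$, contrary to Lemma \ref{mono}(i). Hence $M\le2K(2B)^m\varepsilon$.
\end{proof}

Put $T_3=T_1+h$.

\begin{lem}\label{focus}
There is $\delta_0\in(0,1)$ with the following property. Let $u,w$ solve the same $A$-equation on $[t-T_2,t+T_3]$. If $Z(u,t-T_2)<m$ and $\|w-u\|_t\le\delta_0\|u\|_t$, then $Z(w,t+T_3)<m$.
\end{lem}

\begin{proof}
The case $\|u\|_t=0$ is clear. If the lemma fails, there are $A$-equations with solutions $u_n,w_n$ such that
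$$Z(u_n,-T_2)<m,\qquad\|u_n\|_0=1,\qquad\|w_n-u_n\|_0\to0,\qquad Z(w_n,T_3)\ge m .$$
By \eqref{growth}, the $u_n$ are uniformly bounded and uniformly Lipschitz on $[0,T_3]$. Along a subsequence, $u_n$ and $w_n$ converge uniformly there to one function $u$, the delayed arguments converge uniformly, and the coefficients converge weakly$^*$ in $L^\infty$. Passing to the limit in the integrated equation, we see that $u$ solves an $A$-equation on $[h,T_3]$. It satisfies $Z(u,h)<m$ by lower semicontinuity, and it is nontrivial because $\|u\|_{T_3}>0$ by \eqref{low}. This contradicts Lemma \ref{robust}.
\end{proof}

The third estimate is a form of exponential separation (compare \cite{MS,FWW}) that needs no invariant bundles.

\begin{lem}\label{sep}
For each $K>0$ there is $T(K)>0$ with the following property. Let $u,w$ solve the same $A$-equation on $[t_0,\infty)$. Assume that $u$ is nontrivial, that $Z(u,t_0)<m$, and that $Z(w,t)\ge m$ for all $t$. Then $\rho(t)=\|u\|_t/\|w\|_t$ satisfies
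$$\rho(s+T(K))\ge K\rho(s)\qquad\text{for all }s\ge t_0+T_2 .$$
\end{lem}

\begin{proof}
Define
$$\Lambda(t)=\sup\{\lambda\ge0:\ Z(u+\nu w,t)<m\text{ whenever }|\nu|\le\lambda\}.$$
By Lemma \ref{mono}(i), $\Lambda$ is nondecreasing. Lemma \ref{focus} gives
\begin{equation}\label{s1}
\Lambda(s+T_3)\ge\delta_0\rho(s).
\end{equation}
Fix $t\ge t_0$, put $t'=t+T_2$, and let $0<|\nu|\le\Lambda(t)$. By lower semicontinuity, $u_\nu=u+\nu w$ satisfies $Z(u_\nu,t)<m$. On the other hand, $Z(\pm\nu w,t'+T_3)\ge m$. So the closeness hypothesis of Lemma \ref{focus} must fail at time $t'$ for both pairs $(u_\nu,\nu w)$ and $(u,-\nu w)$. That is,
$$\|u\|_{t'}>\delta_0\|u_\nu\|_{t'}\qquad\text{and}\qquad\|u_\nu\|_{t'}>\delta_0\|u\|_{t'} .$$
The first inequality gives $|\nu|\,\|w\|_{t'}\le2\delta_0^{-1}\|u\|_{t'}$. Hence
\begin{equation}\label{s2}
\rho(t+T_2)\ge\tfrac12\delta_0\Lambda(t).
\end{equation}
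The second inequality also holds for $\nu=0$. Together with Lemma \ref{focus}, it shows that $Z(u_\nu+\nu'w,t'+T_3)<m$ whenever $|\nu|\le\Lambda(t)$ and $|\nu'|\le\delta_0^2\rho(t')$. Therefore
$$\Lambda(t+T_2+T_3)\ge\Lambda(t)+\delta_0^2\rho(t')\ge\big(1+\tfrac12\delta_0^3\big)\Lambda(t).$$
Iterating this $k$ times and using \eqref{s1} and \eqref{s2}, we obtain
$$\rho\big(s+(k+1)(T_2+T_3)\big)\ge\tfrac12\delta_0^2\big(1+\tfrac12\delta_0^3\big)^k\rho(s).$$
It remains to take $k$ large.
\end{proof}

We can now show that two rapid solutions with few crossings stay apart. The idea of testing exponential separation against the time derivative of an orbit appears in \cite{FWW}, for smooth flows on $\R^n$.

\begin{prop}\label{apart}
Let $x,\tilde x$ be regular $m$-rapid solutions. Assume that $y=x-\tilde x$ has fewer than $m$ sign changes in $[-h,0]$ and does not vanish identically on $[\eta_x(0),0]$. Then $Z_x(y,t)<m$ and $Z_{\tilde x}(y,t)<m$ for all $t\ge0$, and
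$$\liminf_{t\to\infty}\|y\|_t>0 .$$
\end{prop}

\begin{proof}
Choose $A$ so that Lemma \ref{linear} holds for both $(x,\tilde x)$ and $(\tilde x,x)$. The bounds on $Z_x$ and $Z_{\tilde x}$ follow from Lemma \ref{mono}(i). The function $y$ is nontrivial for both equations, since $y(0)=0$ implies $\eta_x(0)=\eta_{\tilde x}(0)$. Let $T=T(8)$ be given by Lemma \ref{sep}, and let $t_*=2T_2+h$. By \eqref{growth} and \eqref{low}, there is $C$ such that for $t\ge t_*$
\begin{equation}\label{comp}
\max_{[t-T_2-2h,\,t+T]}|y|\le C\|y\|_t\qquad\text{and}\qquad\|y\|_t\le C\|y\|_{t+T}.
\end{equation}

Suppose that $x$ is nontrivial. We claim that for some $\varepsilon>0$,
\begin{equation}\label{double}
\frac{\|y\|_{t+T}}{\|\dot x\|_{t+T}}\ge2\,\frac{\|y\|_t}{\|\dot x\|_t}\qquad\text{whenever }t\ge t_*\text{ and }\|y\|_t\le\varepsilon .
\end{equation}
Indeed, let $u$ solve the equation of Lemma \ref{linear}(ii) on $[t-T_2,\infty)$, with $u=y$ on $[t-T_2-h,t-T_2]$. By Lemma \ref{rapid}(ii), Lemma \ref{sep} applies to $u$ and $w=\dot x$. It gives
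$$\|u\|_{t+T}/\|\dot x\|_{t+T}\ge8\,\|u\|_t/\|\dot x\|_t .$$
The equations for $u$ and $y$ have the same delayed argument. So Lemma \ref{linear}(iii), \eqref{comp} and Gronwall's inequality give $|u-y|\le C'\omega(C\varepsilon)\|y\|_t$ on $[t-T_2,t+T]$, with $C'$ independent of $t$ and $\varepsilon$. For small $\varepsilon$ it follows that $\|u\|_t\ge\frac12\|y\|_t$ and $\|u\|_{t+T}\le2\|y\|_{t+T}$. This proves \eqref{double}. If $\tilde x$ is nontrivial, we choose $\varepsilon$ so that \eqref{double} also holds for $\tilde x$.

Let $D$ bound $|\dot x|$ and $|\dot{\tilde x}|$ on $[0,\infty)$. Suppose that $t\ge t_*$ and that $\|y\|_{t+jT}\le\varepsilon$ for $j=0,\dots,k-1$. By Lemma \ref{rapid}(ii) and \eqref{double},
$$\|x\|_{t+kT}\le h\|\dot x\|_{t+kT}\le hD\,2^{-k}\,\frac{\|y\|_{t+kT}}{\|y\|_t}.$$
This is also true if $x$ is trivial, and the same bound holds for $\tilde x$. Since $0<\|y\|_{t+kT}\le\|x\|_{t+kT}+\|\tilde x\|_{t+kT}$, we conclude that
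\begin{equation}\label{run}
\|y\|_t\le2hD\,2^{-k}.
\end{equation}

Consider the positive numbers $y_j=\|y\|_{t_*+jT}$. By \eqref{run}, $y_j>\varepsilon$ for infinitely many $j$. If $y_j>\varepsilon$ and the next $k$ terms are at most $\varepsilon$, then \eqref{comp} and \eqref{run} give $\varepsilon/C\le y_{j+1}\le2hD\,2^{-k}$. So the indices with $y_j>\varepsilon$ have bounded gaps. The proposition now follows from \eqref{low}.
\end{proof}

We are ready to prove the Crossing Lemma. Sliding one recurrent solution along another, as in Step 2 below, is a familiar device in Poincar\'e--Bendixson theory (see \cite{MS2,S09}).

\vskip 3mm
\noindent\emph{Proof of Lemma \ref{cross}} (\emph{Crossing Lemma}).
Suppose that neither alternative holds, so that Proposition \ref{apart} applies.

\vskip 1mm
{\it Step 1. A recurrent pair.}
Consider the locally uniform limits on $\R$ of $(x(t_n+\cdot),\tilde x(t_n+\cdot))$ with $t_n\to\infty$. They form a nonempty compact set that is invariant under time translation. Let $\mathcal M$ be a minimal subset of it. Each $(z,\tilde z)\in\mathcal M$ is a pair of solutions of \eqref{eq} on $\R$, with the same bounds as $x$ and $\tilde x$. In particular all their translates are regular. By Proposition \ref{apart} and lower semicontinuity,
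\begin{equation}\label{pair}
z-\tilde z\not\equiv0,\qquad Z_z(z-\tilde z,t)<m,\qquad Z_{\tilde z}(z-\tilde z,t)<m\qquad(t\in\R).
\end{equation}
If $z\not\equiv0$, then $Z_z(z,t)\ge m$ for all $t$. For otherwise Lemma \ref{robust} would show that the nontrivial solution $x$ is not $m$-rapid. The same holds for $\tilde z$.

Define the plane curves $P=(z,\dot z)$ and $\tilde P=(\tilde z,\dot{\tilde z})$. Choose $(z,\tilde z)\in\mathcal M$ so that $\min\{|P(0)|,|\tilde P(0)|\}$ is least. The situation is symmetric in the two components, so we may assume that
\begin{equation}\label{inner}
|P(t)|\ge|\tilde P(0)|\qquad\text{for all }t\in\R .
\end{equation}
We may also assume that $z\not\equiv0$. Indeed, if $z\equiv0$, then $\tilde z\not\equiv0$, and \eqref{inner} still holds after the components are exchanged.

\vskip 1mm
{\it Step 2. The curves $P$ and $\tilde P$ are disjoint.}
For $s\in\R$ put $y_s(t)=z(t)-\tilde z(t+s)$. By Lemma \ref{linear}(i), $y_s$ solves an $A$-equation on $\R$ with $\eta=\eta_z$. By minimality, there are $t_n\to\infty$ such that the translates of $(z,\tilde z)$ by $t_n$ converge to $(z,\tilde z)$. Hence $V_z(y_s,t)\le\liminf V_z(y_s,t+t_n)$ for all $t$. In view of Lemma \ref{mono}(i), $V_z(y_s,t)$ does not depend on $t$.

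Let $S$ be the set of $s$ such that $y_s\not\equiv0$ and $V_z(y_s,\cdot)<m/2$. It contains $0$ by \eqref{pair}, and it is open by Lemma \ref{robust}. Suppose that $s_n\in S$ and $s_n\to s\notin S$. By lower semicontinuity $V_z(y_s,\cdot)<m/2$, so $y_s\equiv0$. But then
$$\frac{y_{s_n}(t)}{s-s_n}=\frac{z(t)-z(t+s_n-s)}{s-s_n}\longrightarrow\dot z(t)$$
locally uniformly. Thus $Z_z(\dot z,t)<m$, which contradicts Lemma \ref{rapid}(ii). So $S$ is also closed, and $S=\R$.

By Lemma \ref{mono}(ii), no $y_s$ has a double zero. By \eqref{lin}, $y_s$ and $\dot y_s$ never vanish together. In other words, $P(t)\ne\tilde P(t')$ for all $t,t'\in\R$.

\vskip 1mm
{\it Step 3. Counting turns.}
We use the following elementary fact. Let $w$ be a $C^1$ function on a compact interval such that $(w,\dot w)$ never vanishes. This curve crosses the vertical axis only clockwise, and it does so once at each zero of $w$. So if $\Delta$ is the increment of its clockwise polar angle and $n$ is the number of zeros of $w$, then
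\begin{equation}\label{angle}
|\Delta-\pi n|\le\pi .
\end{equation}

By Step 2, the vector $P(t)-\tilde P(t')$ has a continuous clockwise polar angle $\theta(t,t')$ on $\R^2$. Since $z$ oscillates, there are arbitrarily large $T$ with $\dot z(T)=0$. For such $T$, let $n_y$ and $n_z$ be the numbers of zeros of $y_0=z-\tilde z$ and of $z$ in $[0,T]$. We follow $\theta$ along the three sides of a triangle.

On the diagonal, $P(t)-\tilde P(t)=(y_0,\dot y_0)(t)$. So \eqref{angle} gives
$$\theta(T,T)-\theta(0,0)\le\pi n_y+\pi .$$
Next, by \eqref{inner} and Step 2, $P(t)-\lambda\tilde P(0)\ne0$ for all $t$ and all $\lambda\in[0,1]$. For fixed $t$ these vectors lie on a segment that misses the origin, so their angle varies by less than $\pi$. Applying \eqref{angle} to $z$, we get
$$\theta(T,0)-\theta(0,0)\ge\pi n_z-3\pi .$$
Finally, since $\dot z(T)=0$, we have $P(T)-\tilde P(t')=(w,\dot w)(t')$ with $w=z(T)-\tilde z$. So \eqref{angle} gives
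$$\theta(T,T)-\theta(T,0)\ge-\pi .$$
Together, these inequalities give $n_y\ge n_z-5$. All zeros of $y_0$ and of $z$ are simple, because $P-\tilde P$ and $P$ do not vanish. Lemma \ref{count}, with $w=y_0$ and $u=z$, now gives $Z_z(y_0,t)\ge m$ for $t\ge0$. This contradicts \eqref{pair}.
\hfill$\square$

\section{Proof of the main Theorems}\label{sec4}

Two simple facts are needed in addition to the Crossing Lemma. The first is the probe criterion for shyness \cite{HSY}, in the form used for cones of rank $k$ in \cite[Lemma 4.1]{WYZ}.

\begin{lem}\label{shy}
Let $\PP\ne\{0\}$ be a finite-dimensional subspace of $X$. A Borel set that meets each translate of $\PP$ in at most one point is shy.
\end{lem}

\begin{proof}
Normalized Lebesgue measure on the unit ball of $\PP$ vanishes on every translate of the set.
\end{proof}

\begin{lem}\label{lip}
Let $\psi,\psi'\in C^{m-1}[-h,0]$ and $p,p'\in\PP_m$. If $\psi+p$ and $\psi'+p'$ are initial data of regular $m$-rapid solutions, then
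$$\|p-p'\|_{C^{m-1}}\le C(m,h)\,\|\psi-\psi'\|_{C^{m-1}} .$$
For $m=2$ the same holds with $X$ in place of $C^1$.
\end{lem}

\begin{proof}
In both cases of the Crossing Lemma, $(\psi-\psi')+(p-p')$ has $m$ distinct zeros. So $p'-p$ is the Lagrange interpolant of $\psi-\psi'$ at these zeros. Write it in Newton's form. Its coefficients are divided differences of $\psi-\psi'$ of orders at most $m-1$, and these are bounded by the $C^{m-1}$ norm. For $m=2$ they are bounded by the Lipschitz norm.
\end{proof}

\noindent\emph{Proof of Theorem A}.
Write $X=Y\oplus\PP_2$, where $Y=\{\psi\in X:\psi(-h)=\psi(0)=0\}$. Let $E$ be the set of data whose solutions are regular and not eventually slowly oscillating. By Lemmas \ref{rapid}(i) and \ref{lip}, $E$ is the graph of a Lipschitz map from a subset of $Y$ to $\PP_2$. Extend each of its two components to a Lipschitz function on $Y$. The extended graph is closed and meets each translate of $\PP_2$ exactly once. It is therefore nowhere dense, and it is shy by Lemma \ref{shy}. Thus $U\setminus E$ is dense and prevalent in $U$.

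Let $\varphi\in U\setminus E$. Then $x=x^\varphi$ is nontrivial and $Z_x(x,t_0)<2$ for some $t_0$. By continuous dependence and Lemma \ref{robust}, the solutions with nearby data are nontrivial and have $Z<2$ at time $t_0+T_1$. They are not $2$-rapid, so $U\setminus E$ is open.
\hfill$\square$

\vspace{2ex}
\noindent\emph{Proof of Theorem B}.
Uniqueness and the Lipschitz bound follow from Lemma \ref{lip}. We prove existence by a degree argument. Fix $\varphi$. For $p\in\PP_m$ and $t\ge0$, let $x=x^{\varphi+p}$ and define
$$\Phi_t(p)=\Big(\int_{\eta_x(t)}^t x(s)\,s^j\,ds\Big)_{j=0,\dots,m-1}\in\R^m .$$
This is continuous in $(t,p)$. If a nonzero continuous function $u$ has fewer than $m$ sign changes in an interval, then $uq\ge0$ there for some nonzero $q\in\PP_m$. So the first $m$ moments of $u$ cannot all vanish. Hence
\begin{equation}\label{mom}
\Phi_t(p)\ne0\qquad\text{if $x$ is nontrivial and }Z_x(x,t)<m .
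\end{equation}

By the interpolation bound in the proof of Lemma \ref{lip}, there is $R$ such that $\lambda\varphi+p$ has fewer than $m$ zeros in $[-h,0]$ whenever $\|p\|=R$ and $0\le\lambda\le1$. By Lemma \ref{mono}(i) and \eqref{mom}, no $\Phi_t$ vanishes on the sphere $\|p\|=R$. We deform $\Phi_0$ in two stages. First replace the integrand $\varphi+p$ by $\lambda\varphi+p$ and let $\lambda$ decrease to $0$. Then move the lower limit of integration linearly to $-h$. No zero appears on the sphere, and the final map is a linear isomorphism from $\PP_m$ to $\R^m$. So every $\Phi_t$ has degree $\pm1$ on the ball $\|p\|<R$.

Thus for each integer $n\ge1$ the map $\Phi_n$ has a zero $q_n$ in this ball. Along a subsequence, $q_n\to q$. Suppose that $x^{\varphi+q}$ is not $m$-rapid. Then it is nontrivial and has $Z<m$ at some time $t_0$. By Lemmas \ref{robust} and \ref{mono}(i), for large $n$ in the subsequence, $x^{\varphi+q_n}$ is nontrivial and has $Z<m$ at all times $t\ge t_0+T_1$. For $t=n$ this contradicts \eqref{mom}. So we may take $p_m(\varphi)=q$.
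\hfill$\square$

\section{Applications}\label{sec5}

We apply the results to the equation
\begin{equation}\label{KAeq}
\dot x(t)=-\mu x(t)+g\big(x(t-r(x(t)))\big),
\end{equation}
where $\mu>0$, $g\in C^1(I)$, $g(0)=0$, $g'<0$, and $r$ is as in (H). Let $U\subset X$ be the open set of all data with values in $I$. We assume that
\begin{description}
\item[(D)] every solution with datum in $U$ stays in a compact subset of $I$.
\end{description}
For example, (D) holds if $g(I)/\mu$ lies in a compact subset of $I$.

If $|r'(\xi)|\,|{-\mu\xi}+g(\zeta)|<1$ on $I\times I$, then all solutions are regular and Theorem A applies to $U$. For steep delays we use instead the condition
\begin{equation}\label{curv}
r\in C^2(I),\qquad r''\le\vartheta\mu\,(r')^2\quad\text{for some }\vartheta\in[0,1).
\end{equation}
Conditions of this type, and their use in the first paragraph of the proof below, come from \cite{MN92,KA}. Every affine or concave $C^2$ delay satisfies \eqref{curv}. The delayed argument may now decrease at first, so we need a probe that the solution does not feel during this transient.

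\begin{thm}\label{app}
Assume {\rm(D)} and \eqref{curv}. Then the data of eventually slowly oscillating solutions of \eqref{KAeq} are open, dense and prevalent in $U$.
\end{thm}

\begin{proof}
Let $x$ be a solution, and put $q=\dot\eta_x=1-r'(x)\dot x$. This function is Lipschitz on $[0,\infty)$. Since $g\circ x$ is Lipschitz, the derivative of $g\circ x\circ\eta_x$ is bounded almost everywhere by a constant times $|q|$. So, almost everywhere,
$$\dot q=-r''(x)\dot x^2-r'(x)\ddot x\ge-\vartheta\mu(1-q)^2+\mu(1-q)-C|q| .$$
The right-hand side is positive when $|q|\le c$, for some $c>0$. Hence $q(t_0)>0$ implies $q\ge\min\{q(t_0),c\}$ on $[t_0,\infty)$. In other words,
\begin{equation}\label{evreg}
\text{if }\dot\eta_x(t_0)>0,\text{ then }x(t_1+\cdot)\text{ is regular for every }t_1\ge t_0 .
\end{equation}
Such a $t_0$ exists because $\eta_x(t)\to\infty$, and it also serves for all nearby data. Openness now follows as in Theorem A. In particular, the set $E$ of the remaining data in $U$ is Borel.

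For $0<d<h$ let $U_d=\{\varphi\in U:r(\varphi(0))>d\}$. Put $\chi(s)=\max\{0,-s(s+d)\}$, and take the probe $\PP=\{\chi p:p\in\PP_2\}$. Let $\varphi,\tilde\varphi\in U_d$ with $0\ne\varphi-\tilde\varphi\in\PP$, and let $x,\tilde x$ be their solutions. Since $\eta_x(0)<-d$, there is a first time $t_1>0$ with $\eta_x(t_1)=-d$. The two data agree on $[-h,-d]$ and at $0$. So $\tilde x=x$ on $[0,t_1]$ by uniqueness. Moreover, $\dot\eta_x$ is positive somewhere in $(0,t_1)$. By \eqref{evreg}, both $x(t_1+\cdot)$ and $\tilde x(t_1+\cdot)$ are regular.

The difference $x-\tilde x$ has at most one sign change in $[t_1-h,t_1]$, and it does not vanish identically on $[\eta_x(t_1),t_1]=[-d,t_1]$. By the Crossing Lemma and Lemma \ref{rapid}(i), at least one of $x,\tilde x$ is eventually slowly oscillating. So $E\cap U_d$ meets each translate of $\PP$ at most once, and it is shy by Lemma \ref{shy}. Letting $d\to0$ along a sequence, we see that $E$ is shy. Hence $E$ has empty interior.
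\end{proof}

\begin{cor}
Let $\mu,k>0$. For the equation
$$\dot x(t)=-\mu x(t)-k\,x(t-1-x(t)),$$
the eventually slowly oscillating solutions are open, dense and prevalent among the Lipschitz data with values in $(-1,k/\mu)$.
\end{cor}

\begin{proof}
Take $I=(-1,k/\mu)$ and $h=1+k/\mu$. Only (D) has to be checked. Given $\varphi$, let $L$ bound both its Lipschitz constant and $|\mu\xi+k\zeta|$ on $I\times I$. Choose $\delta>0$ so small that $(1+L)\delta<1$ and $\varphi$ takes values in $I_\delta=(-1+\delta,\,k(1-\delta)/\mu)$. Suppose that $x$ first reaches an endpoint of $I_\delta$ at time $t$. At the upper endpoint $\dot x(t)<0$, because $x(\eta_x(t))>-1+\delta$. At the lower endpoint the delay is $\delta$, so $x(\eta_x(t))\le-1+\delta+L\delta<0$ and $\dot x(t)>0$. Both are impossible at a first exit time.
\end{proof}

Theorem B applies to \eqref{KAeq} when $I=\R$, $|g|\le G$, and $|r'(\xi)|(\mu|\xi|+G)<1$ for all $\xi$. It also applies to every equation with $I=\R$, constant delay and bounded solutions, such as Wright's equation $\dot x(t)=-\alpha(e^{x(t-1)}-1)$ with $\alpha>0$ (see \cite{Wr}). In all these cases every frequency occurs, whether or not the equation has periodic solutions.

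\begin{cor}
Under the hypotheses of Theorem B, for each even $m\ge2$ exactly one monic polynomial of degree $m$ is the datum of an $m$-rapid solution. This solution has $m$ or $m+1$ sign changes in every delay interval.
\end{cor}

\begin{proof}
Apply Theorem B to $\varphi(s)=s^m$. The solution is nontrivial, and Lemma \ref{mono}(i) gives $Z<m+2$ at all times.
\end{proof}

\begin{rmk}
The attractor of Krisztin and Arino \cite{KA} attracts the slowly oscillating solutions. Where their hypotheses and those of Theorem \ref{app} both hold, this point or disk therefore attracts a set of solutions that is open, dense and prevalent.
\end{rmk}

\end{document}
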